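\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

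\title{Hamilton--Jacobi equations for controlled gradient flows:\\ well-posedness without contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric theory of Hamilton--Jacobi equations for controlled gradient flows rests on the Evolution Variational Inequality (EVI). We prove comparison, existence and uniqueness of viscosity solutions without EVI. The energy need not be semiconvex, the geometry need not be Riemannian, and the flow need not be unique. Besides the usual hypotheses for constructing curves of maximal slope, we use one first order condition, which is invariant under bi-Lipschitz changes of the distance. The theorem covers geodesically semiconvex energies with compact sublevels on arbitrary complete metric spaces, uniformly parabolic cross-diffusion systems, the subcritical Keller--Segel equation, and the sub-Riemannian heat flow on $SU(2)$. For convex energies on smooth reflexive Banach spaces, test functions built from the energy and one power of the norm suffice, and solutions are stable under $\Gamma$-convergence.
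\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cE$ be an energy on a metric space $(X,d)$, viewed for the moment as an infinite dimensional Riemannian manifold. This paper is about the equation
\begin{equation}\label{eq:formal}
f-\lambda Hf=h,\qquad Hf=-\ip{\grad f}{\grad\cE}+\tfrac12\|\grad f\|^2 .
\end{equation}
Its expected solution is the best discounted reward obtainable by forcing the gradient flow, $\dot\gamma=-\grad\cE(\gamma)+w$, at the running cost $\frac12\|w\|^2$. The same cost governs the dynamical large deviations of many reversible systems \cite{FK06,MPR14}.

Conforti, Kraaij and Tonon have built a metric theory of \eqref{eq:formal} for flows that satisfy EVI. They prove comparison in \cite{CKT1} and extend it to cylindrical test functions in \cite{CKT2}. With Tamanini \cite{CKTT}, they prove existence on the Wasserstein space under McCann's condition and raise the problem of an abstract existence theory.

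EVI is a strong requirement. It makes the energy geodesically semiconvex \cite{DS08} and the flow contractive up to an exponential factor. It can fail for convex functions on finite dimensional normed spaces \cite{OS12} and for coupled diffusion equations \cite{BMZ23}, and it fails for sub-Riemannian heat flows \cite{RS23}. De Giorgi's theory of curves of maximal slope \cite{DMT80,AGS08} constructs gradient flows without it. We show that the Hamilton--Jacobi equation does not need it either.

\paragraph{Viscosity solutions in infinite dimensions}
Unbounded dissipative drifts in Hilbert spaces were treated by Tataru, Ishii, and Crandall and Lions \cite{Ta92,Is92,CL94}. Feng, Kurtz and Katsoulakis \cite{FK06,FKa09} extended the theory to controlled gradient flows on spaces of measures. Like Ishii, they put the energy into the test functions, as we shall do. Singular perturbations of the heat flow and nonconvex Hamiltonians are treated in \cite{FS13,DaSe24}. In all these works the leading part of the drift is dissipative for the distance used to double the variables. For recent work on Wasserstein and Banach spaces, see also \cite{BL26,Fu26}.

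A second line of research concerns Hamiltonians that depend on the gradient only through the metric slope \cite{AF14,GS15,GHN15,LSZ21}. As observed in \cite{CKT1}, subtracting $\cE$ from the unknown puts \eqref{eq:formal} in this form, but with the potential $\frac12\|\grad\cE\|^2$. In typical examples this potential is infinite on a dense set, and those results do not apply. We do borrow from this literature the idea of comparing solutions along curves, which is also classical for discontinuous control problems \cite{BBC13}. The action we use appears in the metric Schr\"odinger problem \cite{MTV23}. A metric Hamilton--Jacobi identity for a different value function, formulated with convergence in energy, is proved in \cite{RSSS19}.

\paragraph{Contribution and perspectives}
Our main result, Theorem \ref{thm:main}, gives a comparison principle and identifies the value function as the unique viscosity solution. It allows any dissipation exponent $p\in(1,\infty)$. We assume compactness and a lower semicontinuous upper gradient, as in the existence theory of \cite[Chapter 2]{AGS08}, together with a \emph{steering condition}: adding a sufficiently steep cone to the energy destroys all approximate critical points other than the vertex. This condition survives Lipschitz perturbations of the energy and bi-Lipschitz changes of the distance. Theorem \ref{thm:examples} verifies the assumptions for the flows listed in the abstract. To our knowledge, Theorem \ref{thm:main} is the first abstract well-posedness result for \eqref{eq:formal} in metric spaces that does not rest on dissipativity of the drift.

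The proof does not double the variables. A large multiple of the energy in the test function forces the point of contact with a supersolution onto a prescribed curve, and the comparison then becomes one dimensional.

There are differences in scope from \cite{CKT1,CKT2}. Our solutions are defined on the domain of the energy. We need compactness and weak lower semicontinuity of the upper gradient, which the comparison principle of \cite{CKT1} does not. In a general metric space our test functions have Lipschitz parts, not cylindrical ones. Theorem \ref{thm:banach} reduces them to powers of the norm in the Banach setting, and so plays there the role of \cite{CKT2}. We prove no large deviation principle here.

\paragraph{Organization}
Section \ref{sec:ideas} explains the method informally. Section \ref{sec:results} gives the assumptions, the Hamiltonians and the results. Section \ref{sec:prep} develops the tools, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Sections \ref{sec:examples} and \ref{sec:banach} prove the other two theorems. The appendix states the results that we quote.

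\section{The ideas behind the proofs}\label{sec:ideas}

\subsection{The Hamiltonian in terms of slopes}
Completing the square gives $Hf=\frac12\|\grad(\cE-f)\|^2-\frac12\|\grad\cE\|^2$. Expanding $\frac12\|\dot\gamma+\grad\cE\|^2$ likewise removes the inner product from the cost. For conjugate exponents $p$ and $q$ we are led to
\[
Hf=\tfrac1q|\partial(\cE-f)|^q-\tfrac1q|\partial\cE|^q,\qquad
\cL=\tfrac1p|\dot\gamma|^p+\tfrac1q|\partial\cE|^q(\gamma)+(\cE\circ\gamma)' .
\]
Both expressions make sense in any metric space. The curves on which $\cL$ vanishes are the curves of maximal slope.

\subsection{Steering in place of contraction}
In a Hilbert space, let $e$ be the unit vector pointing from $y$ to $x$. Convexity gives $\ip{\grad\cE(y)}{e}\le\|\grad\cE(x)\|$. We need only a fixed improvement on the Cauchy--Schwarz inequality:
\[
\ip{\grad\cE(y)}{e}\le\vartheta\|\grad\cE(y)\|+C(1+\|\grad\cE(x)\|)\quad\text{for some }\vartheta<1 .
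\]
For large $\Lambda$, the gradient $\grad\cE(y)-\Lambda e$ of $\cE+\Lambda d(\cdot,x)$ then has norm at least a fixed multiple of $1+\|\grad\cE(y)\|$. So for $f=-M(\cE+\Lambda d(\cdot,x))$ and large $M$, the Hamiltonian $Hf$ is large everywhere except at $x$. A bounded supersolution can be touched by $f$ only at $x$.

Replacing the single cone by a lower envelope of cones with vertices on a curve forces the contact onto that curve. There the slope can be estimated from below, with the sharp constant, by moving along the curve. This is why the constants in the steering condition do not affect the result.

\section{Gradient systems and main results}\label{sec:results}

\subsection{Set-up}
Fix $p\in(1,\infty)$ and $q=p/(p-1)$. Let $(X,d)$ be a complete metric space with base point $o$, and let $\cE:X\to(-\infty,\infty]$ have nonempty domain $D=\{\cE<\infty\}$. Put
\[
K_R=\{x\in X: d(x,o)\le R,\ \cE(x)\le R\}.
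\]
Topological notions are understood sequentially. \emph{Continuity or semicontinuity of a function on $D$ always refers to its restrictions to the sets $K_R$.} We abbreviate lower semicontinuous to lsc, and set $\infty\cdot0=0$.

The slope of $F:D\to\R$ is
\[
|\partial F|(x)=\limsup_{D\ni y\to x}\frac{(F(x)-F(y))^+}{d(x,y)},
\]
with value $0$ at isolated points. We use two facts repeatedly. First, $|\partial(F+\phi)|\ge|\partial F|-\Lip\phi$. Second, if $F\le\tilde F$ with equality at $x$, then $|\partial F|(x)\ge|\partial\tilde F|(x)$.

The \emph{energy topology} on $D$ is given by the distance $d(x,y)+|\cE(x)-\cE(y)|$. We write $\psi_*$ for the largest function below $\psi$ that is lsc in this topology.

\begin{assumption}[Weak topology]\label{ass:weak}
There is a Hausdorff topology on $X$, called weak and no stronger than that of $d$, for which $d$ is jointly lsc, every $K_R$ is compact, and $\cE$ is lsc on every $K_R$. Moreover $\cE\ge-c_0(1+d^p(\cdot,o))$ for some $c_0\ge0$.
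\end{assumption}

In particular the sets $K_R$ are closed for $d$.

\begin{assumption}[Upper gradient]\label{ass:ug}
We are given a weakly lsc function $g:D\to[0,\infty]$ with $g\le|\partial\cE|$, such that
\[
|\cE(\gamma_t)-\cE(\gamma_s)|\le\int_s^t g(\gamma_r)|\dot\gamma_r|\dd r
\]
for every $R$ and every absolutely continuous $\gamma:[s,t]\to K_R$.
\end{assumption}

Typically $g$ is the slope of $\cE$ or its relaxation. The next hypothesis replaces EVI.

\begin{assumption}[Steering]\label{ass:steer}
There is a weakly lsc distance $\varrho$ on $X$, with $d\le\varrho\le Ld$ for some $L$, and for every $R$ a constant $C_R\ge1$, such that
\[
\Lambda\le C_R\Big(1+g(x)+\big|\partial\big(\cE+\Lambda\varrho(\cdot,x)\big)\big|(y)\Big)
\]
for all $\Lambda>0$ and all distinct $x,y\in K_R$.
\end{assumption}

Assumption \ref{ass:steer} is unaffected if $d$ is replaced by a bi-Lipschitz equivalent distance, if $1+g$ is replaced by a comparable function, or if a Lipschitz function is added to $\cE$. All three assumptions hold for $\cE(x)=-|x|^{3/2}$ on $[-1,1]$, whose gradient flow from $0$ is not unique when $p=2$.

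\begin{definition}
A locally absolutely continuous curve $\gamma$ is \emph{admissible} if, on each bounded time interval, it stays in some $K_R$ and $|\dot\gamma|^p+g^q(\gamma)$ is integrable. Then $\cE\circ\gamma$ is locally absolutely continuous, and by Young's inequality
\[
\cL_\gamma:=\tfrac1p|\dot\gamma|^p+\tfrac1q g^q(\gamma)+(\cE\circ\gamma)'\ge0\quad\text{a.e.}
\]
For $\lambda>0$ and bounded weakly continuous $h:D\to\R$, the \emph{value function} is
\[
V(x)=V_h(x)=\sup_\gamma J(\gamma),\qquad
J(\gamma)=\int_0^\infty e^{-t/\lambda}\big(\lambda^{-1}h(\gamma_t)-\cL_\gamma(t)\big)\dd t ,
\]
where $\gamma$ ranges over admissible curves on $[0,\infty)$ with $\gamma_0=x$.
\end{definition}

\subsection{The upper and lower Hamiltonians}

\begin{definition}
The operator $H_\dagger$ consists of the pairs $(f,G)$ given by
\[
f=\cE+\tfrac ap d^p(\cdot,z),\qquad G=\tfrac1q\big(a^qd^p(\cdot,z)-g^q\big),\qquad a>0,\ z\in D .
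\]
The operator $H_\ddagger$ consists of the pairs $(f,(Hf)_*)$ given by
\[
f=-M\cE-\phi,\qquad Hf=\tfrac1q|\partial(\cE-f)|^q-\tfrac1q g^q,
\]
where $M>0$ and $\phi$ is Lipschitz and weakly lsc. We set $Hf=\infty$ where $|\partial(\cE-f)|=\infty$. This includes all points where $g=\infty$.
\end{definition}

\begin{definition}
A bounded function $u:D\to\R$ is a \emph{subsolution} of $f-\lambda H_\dagger f=h$ if $\cE-u$ is weakly lsc and, for every $(f,G)\in H_\dagger$,
\[
u(y)-\lambda G(y)\le h(y)\quad\text{at each local maximum $y$ of $u-f$ in $(D,d)$.}
\]
A bounded function $v:D\to\R$ is a \emph{supersolution} of $f-\lambda H_\ddagger f=h$ if it is lsc and, for every $(f,G)\in H_\ddagger$,
\[
v(y)-\lambda G(y)\ge h(y)\quad\text{at each local minimum $y$ of $v-f$ in $(D,d)$.}
\]
A \emph{viscosity solution} is a function that is both.
\end{definition}

The semicontinuity required of $u$ holds in particular when $u$ is weakly upper semicontinuous.

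\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:weak}, \ref{ass:ug} and \ref{ass:steer} hold. Let $\lambda>0$, and let $h,h^\dagger,h^\ddagger$ be bounded and weakly continuous on $D$.
\begin{enumerate}[(a)]
\item If $u$ is a subsolution of $f-\lambda H_\dagger f=h^\dagger$ and $v$ is a supersolution of $f-\lambda H_\ddagger f=h^\ddagger$, then
\[
\sup_D(u-v)\le\sup_D(h^\dagger-h^\ddagger).
\]
\item The value function $V_h$ is the unique viscosity solution with right-hand side $h$.
\item Optimal curves exist from every point of $D$. The function $V_h$ is continuous on every $K_R$, and
\[
|V_h(x)-V_h(y)|\le C\,(1+g(x)+g(y))\,d(x,y),\qquad x,y\in K_R,
\]
for a constant $C$ that does not depend on $x,y\in K_R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:examples}
The assumptions of Theorem \ref{thm:main} hold in each of the following cases, with the weak topology equal to that of $d$.
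\begin{enumerate}[(a)]
\item \emph{Semiconvex energies.} The sets $K_R$ are compact, $\cE\ge-c_0(1+d^p(\cdot,o))$, $\cE$ is geodesically $\kappa$-convex for some $\kappa\in\R$, and $g=|\partial\cE|$.
\item \emph{Cross-diffusion.} $X=\cP(\T^n)^N$, $d^2=\sum_iW_2^2$, and
\[
\cE(\rho)=\int\Big(\sum_i\rho_i\log\rho_i+\Psi(\rho_1,\dots,\rho_N)\Big).
\]
Here $\Psi\in C^2([0,\infty)^N)$, and the matrix $A_{ij}(r)=\delta_{ij}+\sqrt{r_ir_j}\,\partial_{ij}\Psi(r)$ is bounded and uniformly positive definite.
\item \emph{Keller--Segel.} $X=\cP(\T^2)$, $d=W_2$, and
\[
\cE(\rho)=\int\rho\log\rho-\frac\chi2\int\rho\,(\cG*\rho),\qquad0<\chi<8\pi,
\]
where $\cG$ is the mean-zero Green function of $-\Delta$.
\item \emph{Sub-Riemannian heat flow.} $X=\cP(SU(2))$, $d$ is the distance $W_2$ for the standard Carnot--Carath\'eodory metric, and $\cE$ is the entropy relative to the Haar probability measure.
\end{enumerate}
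In (b)--(d), $\cE=\infty$ where the entropy is infinite. The function $g$ is the $L^2(\rho)$ norm of $\nabla\frac{\delta\cE}{\delta\rho}$, defined precisely in Section \ref{sec:examples}.
\end{theorem}

Case (a) includes convex energies on Banach spaces, displacement convex energies on $p$-Wasserstein spaces, and the entropy on compact $CD(K,\infty)$ spaces, subject to the stated compactness. For $p=2$ the flow in (b) is
\[
\partial_t\rho_i=\Delta\rho_i+\dive\big(\rho_i\nabla\partial_i\Psi(\rho)\big).
\]
The coupling need not be small, and for $N=1$ no McCann condition is imposed.

For the last result let $X$ be a Banach space. Let $H_{0,\ddagger}$ consist of the pairs
\begin{equation}\label{eq:H0}
f=-M\big(\cE+\tfrac ap\|\cdot-z\|^p\big),\qquad
G=\frac{M}{q(M+1)}\big(|\partial(\cE-f)|^q-a^q\|\cdot-z\|^p\big),
\end{equation}
with $M\ge2$, $a>0$ and $z\in X$. Supersolutions are defined as before.

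\begin{theorem}\label{thm:banach}
Let $X$ be reflexive, with a norm that is G\^ateaux differentiable away from $0$. Let $\cE$ be proper, convex and lsc on $X$, with every $K_R$ compact, and let $g=|\partial\cE|$.
\begin{enumerate}[(a)]
\item Theorem \ref{thm:main} holds with $H_{0,\ddagger}$ in place of $H_\ddagger$.
\item Let $\cE_n\ge0$ be proper convex lsc functionals that $\Gamma$-converge to $\cE$, with $\bigcup_n\{\cE_n\le R\}$ relatively compact for every $R$. Let $h\in C_b(X)$, and let $V_n$ be the solution for $\cE_n$. If $x_n\to x\in D$ and $\cE_n(x_n)\to\cE(x)$, then $V_n(x_n)\to V(x)$.
\end{enumerate}
\end{theorem}

Remark \ref{rem:counter} shows that Theorem \ref{thm:main}(a) is false without Assumption \ref{ass:steer}.

\section{Preparations for the proof of Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Slopes and descending curves}
This subsection uses only Assumptions \ref{ass:weak} and \ref{ass:ug}. The first lemma turns descent along a curve into a bound on the slope.

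\begin{lemma}\label{lem:young}
Let $\gamma$ be admissible, $F:D\to\R$, and let $c$ be a bounded lsc function of time. Suppose that, for some times $t_j>t$ with $t_j\to t$,
\[
F(\gamma_t)-F(\gamma_{t_j})\ge\int_t^{t_j}\big(\tfrac1p|\dot\gamma|^p+\tfrac1qg^q(\gamma)+c\big).
\]
Then $\frac1q|\partial F|^q(\gamma_t)\ge\frac1qg^q(\gamma_t)+c(t)$.
\end{lemma}

\begin{proof}
If $\sigma>|\partial F|(\gamma_t)$, then for large $j$ the left-hand side is at most
\[
\sigma d(\gamma_t,\gamma_{t_j})\le\int_t^{t_j}\big(\tfrac1p|\dot\gamma|^p+\tfrac1q\sigma^q\big).
\]
Cancel the kinetic term, divide by $t_j-t$, and use that $g\circ\gamma$ and $c$ are lsc.
\end{proof}

For the converse direction let $F=m\cE+\varphi$ on $D$, where $m\ge1$ and $|\varphi|\le C(1+d(\cdot,o))$. By the lower bound on $\cE$ there is $T_0>0$, depending only on $m,c_0,p$, with the following property. For every $b\in\R$ and every bounded set of points $z$, there is an $R$ such that
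\begin{equation}\label{eq:coercive}
\Big\{y\in D: F(y)+\frac{d^p(y,z)}{pT_0^{p-1}}\le b\Big\}\subseteq K_R .
\end{equation}
The next lemma is a discounted form of De Giorgi's variational interpolation \cite[Chapter 3]{AGS08}.

\begin{lemma}\label{lem:descent}
Let $F$ be as above and weakly lsc. Let $\ell:D\to(-\infty,\infty]$ be weakly lsc, $\beta\ge0$, $x\in D$ and $0<T\le T_0$. Put
\[
\cN(x,T)=\Big\{y\in D:F(y)+\frac{d^p(y,x)}{pT^{p-1}}\le F(x)\Big\}.
\]
Suppose that
\begin{equation}\label{eq:descent-hyp}
\tfrac1q\big(d(y,z)/r\big)^p\ge\ell(y)-\beta F(y)
\end{equation}
whenever $z\in D$, $r>0$, and $y\in\cN(x,T)$ minimizes $F+d^p(\cdot,z)/(pr^{p-1})$ over $D$. Then there is an absolutely continuous $\gamma:[0,T]\to\cN(x,T)$ with $\gamma_0=x$ and
\[
e^{-\beta T}F(\gamma_T)+\int_0^Te^{-\beta t}\big(\tfrac1p|\dot\gamma_t|^p+\ell(\gamma_t)\big)\dd t\le F(x).
\]
Condition \eqref{eq:descent-hyp} holds if $\frac1q|\partial F|^q\ge\ell-\beta F$ on $\cN(x,T)$.
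\end{lemma}

\begin{proof}
The last statement holds because $|\partial F|(y)\le(d(y,z)/r)^{p-1}$ at a minimizer.

Let $\tau=T/n$ with $n\ge2$, and $x_0=x$. Given $x_j$, let $\mu_j(r)$ be the minimum of $F+d^p(\cdot,x_j)/(pr^{p-1})$. For $r\le T_0$ it is attained, by \eqref{eq:coercive}. For $0<r\le\tau$ choose a minimizer $\gamma^n_{j\tau+r}$, and put $x_{j+1}=\gamma^n_{(j+1)\tau}$ and $\gamma^n_0=x$. Since $\mu_j\le F(x_j)$, for $t=j\tau+r$ we have
\begin{equation}\label{eq:discrete}
F(\gamma^n_t)+\frac{d^p(\gamma^n_t,x_j)}{pr^{p-1}}+\sum_{i<j}\frac{d^p(x_{i+1},x_i)}{p\tau^{p-1}}\le F(x).
\end{equation}
By Jensen's inequality $\gamma_t^n\in\cN(x,T)$. This set is weakly compact, so $F$ and $\ell$ are bounded below on it.

The function $\mu_j$ is nonincreasing in $r$ and concave in $r^{1-p}$, hence locally Lipschitz on $(0,T_0)$. At a point $r\le\tau$ of differentiability,
\[
\mu_j'(r)=-\tfrac1q\big(d(\gamma^n_t,x_j)/r\big)^p .
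\]
Put $k_n(t)=\beta\mu_j(r)-\mu_j'(r)$. From \eqref{eq:descent-hyp} and $F(\gamma^n_t)\le\mu_j(r)$ we get $k_n(t)\ge\ell(\gamma^n_t)$ for a.e.\ $t$. Also
\[
e^{-\beta\tau}\mu_j(\tau)+\int_0^\tau e^{-\beta r}k_n(j\tau+r)\dd r=\mu_j(0+)\le F(x_j).
\]
Let $w_n=d(x_{j+1},x_j)/\tau$ on $(j\tau,(j+1)\tau]$. Multiplying by $e^{-\beta j\tau}$ and summing gives
\begin{equation}\label{eq:summed}
e^{-\beta T}F(\gamma^n_T)+\int_0^Te^{-\beta t}\big(\tfrac1pe^{-\beta\tau}w_n^p+k_n\big)\dd t\le F(x).
\end{equation}

By \eqref{eq:discrete}, $(w_n)$ is bounded in $L^p$ and $d(\gamma_t^n,x_j)\le C\tau^{1/q}$. Along a subsequence $w_n\rightharpoonup w$, and then $\limsup_nd(\gamma_s^n,\gamma_t^n)\le\int_s^tw$. By \ref{A:ascoli}, a further subsequence converges weakly at every time to a curve $\gamma$ with $|\dot\gamma|\le w$. Lower semicontinuity and Fatou's lemma in \eqref{eq:summed} finish the proof.
\end{proof}

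Take $F=\cE$, $\beta=0$ and $\ell=g^q/q$, and concatenate the resulting curves. This gives, from every $x\in D$, an admissible curve on $[0,\infty)$ with $\cL_\gamma=0$. We call it a gradient flow. In particular $\inf h\le V\le\sup h$. Concatenation also gives the dynamic programming inequality
\begin{equation}\label{eq:dpp}
V(\gamma_0)\ge\int_0^Te^{-t/\lambda}\big(\lambda^{-1}h(\gamma_t)-\cL_\gamma(t)\big)\dd t+e^{-T/\lambda}V(\gamma_T)
\end{equation}
for all admissible curves, with equality along optimal ones.

\begin{lemma}\label{lem:apriori}
Given $R,B,T$, there is $R'$ such that every admissible curve with $\gamma_0\in K_R$ and $\int_0^T\cL_\gamma\le B$ satisfies $\gamma([0,T])\subseteq K_{R'}$ and $\int_0^T(|\dot\gamma|^p+g^q(\gamma))\le R'$.
\end{lemma}

\begin{proof}
Take $T_0$ for $F=\cE$. For $s,t\in[0,T]$ with $0\le t-s\le T_0$,
\[
\cE(\gamma_t)+\frac{d^p(\gamma_t,\gamma_s)}{pT_0^{p-1}}\le\cE(\gamma_s)+B .
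\]
Applying \eqref{eq:coercive} finitely many times gives the first claim. The second follows because $\cE$ is bounded below on $K_{R'}$.
\end{proof}

\subsection{Exact penalization}\label{sec:penal}
Now let Assumption \ref{ass:steer} hold. Fix $R>1$ with $K_{R-1}\neq\emptyset$, and put
\[
\theta=\frac1{2+2C_RL},\qquad \Lambda_R=4C_R+2\big(R-\inf_{K_R}\cE\big).
\]
For distinct $x,y\in K_R$ and $\Lambda\ge2C_R(1+g(x))$ we have
\begin{equation}\label{eq:star}
\big|\partial\big(\cE+\Lambda\varrho(\cdot,x)\big)\big|(y)\ge\theta(1+g(y)).
\end{equation}
Indeed, call the left-hand side $\sigma$. Assumption \ref{ass:steer} gives $\sigma\ge\Lambda/(2C_R)\ge1$. Hence $g(y)\le|\partial\cE|(y)\le\sigma+L\Lambda\le(1+2C_RL)\sigma$.

Given a supersolution $v$ with right-hand side $h$, define $B$ by $B^q/q=1+\|v-h\|_\infty/\lambda$. Fix $M\ge\max\{1,4\osc v\}$ with $(1+M)\theta\ge2B$. Since $B\ge1$ and $(g+B)^q\ge g^q+B^q$,
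\begin{equation}\label{eq:large}
|\partial(\cE-f)|(y)\ge\tfrac12(1+M)\theta(1+g(y))\ \Longrightarrow\ Hf(y)\ge1+\|v-h\|_\infty/\lambda .
\end{equation}

We also record a localization fact. Let $\osc b\le\frac14$ and let $\phi$ be Lipschitz. If $y\in K_{R-1/2}$ minimizes $b+\cE+\phi$ over $K_R$, then $y$ is a local minimum in $(D,d)$. This is because nearby points outside $K_R$ have energy above $\cE(y)+\frac12$. Moreover, $K_R$ is a neighbourhood of $y$ in the energy topology.

\begin{lemma}\label{lem:penal}
Let $b=0$ or $b=v/M$. For all $x\in K_{R-1}$ and $y\in K_R$,
\begin{equation}\label{eq:penal}
(b+\cE)(x)\le(b+\cE)(y)+\Lambda_R(1+g(x))\varrho(x,y).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $g(x)<\infty$. Put $\Lambda=\Lambda_R(1+g(x))$ and $\Phi=b+\cE+\Lambda\varrho(\cdot,x)$. Suppose $x$ does not minimize $\Phi$ on $K_R$. Ekeland's principle \ref{A:ekeland} gives $y\in K_R$ with $\Phi(y)<\Phi(x)$ that minimizes $\Phi+\frac\theta2d(\cdot,y)$ on $K_R$. Then $y\ne x$ and $\cE(y)+\Lambda d(y,x)\le R-\frac34$. By the choice of $\Lambda_R$ we get $y\in K_{R-1/2}$, so the minimum is local in $D$.

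If $b=0$, the slope of $\Phi$ at $y$ is at most $\theta/2$. This contradicts \eqref{eq:star}.

If $b=v/M$, then $v-f$ has a local minimum at $y$ for the test function
\[
f=-M\big(\cE+\Lambda\varrho(\cdot,x)+\tfrac\theta2d(\cdot,y)\big).
\]
Apply \eqref{eq:star} with $M\Lambda/(1+M)\ge\Lambda/2$ in place of $\Lambda$. It shows that the premise of \eqref{eq:large} holds on all of $K_R\setminus\{x\}$. Thus $(Hf)_*(y)>(v-h)(y)/\lambda$, which contradicts the supersolution property.
\end{proof}

The case $b=0$ is an inequality of HWI type, up to a constant. It implies that any excess of energy in the initial datum is lost at once.

\begin{lemma}\label{lem:layer}
Let $\gamma^n:[0,1]\to K_{R-1}$ be admissible, with $\gamma^n_0\to x$ and
\[
\sup_n\int_0^1\big(|\dot\gamma^n|^p+g^q(\gamma^n)\big)<\infty .
\]
Then there are $t_n\to0$ such that $\gamma^n_{t_n}\to x$ in the energy topology.
\end{lemma}

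\begin{proof}
The curves are uniformly H\"older continuous and $\cE$ is lsc. By a diagonal argument it suffices to show, for all $\eps,T\in(0,1)$, that $\inf_{[0,T]}\cE(\gamma^n)\le\cE(x)+\eps$ for large $n$.

Suppose this fails along a subsequence, and put $r_n(t)=d(\gamma^n_t,x)$. Then $r_n>0$ on $[0,T]$. By \eqref{eq:penal} with $b=0$,
\[
\eps\le C(1+g(\gamma^n_t))\,r_n(t),\qquad 0\le t\le T.
\]
Hence $|(\log r_n)'|\le C\eps^{-1}(1+g(\gamma^n))|\dot\gamma^n|$, and the right-hand side is bounded in $L^1$. So $\sup_{[0,T]}r_n\le C'r_n(0)\to0$. Integrating the displayed inequality now gives $\eps T\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that the value function lies between all subsolutions and all supersolutions, and then that it is a solution. The right-hand side is $h$ until the last subsection.

\subsection{Subsolutions lie below the value function}

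\begin{proposition}\label{prop:sub}
Every subsolution $u$ satisfies $u\le V$.
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:descent} with
\[
F=\cE-u,\qquad\beta=1/\lambda,\qquad\ell=\tfrac1qg^q+(\cE-h)/\lambda .
\]
Condition \eqref{eq:descent-hyp} is exactly the subsolution inequality for $a=r^{1-p}$. The resulting curve from $x$ is admissible. Integrating the terms containing $\cE$ by parts gives
\[
u(x)\le\int_0^{T_0}e^{-t/\lambda}\big(\lambda^{-1}h(\gamma_t)-\cL_\gamma(t)\big)\dd t+e^{-T_0/\lambda}u(\gamma_{T_0}).
\]
The time $T_0$ does not depend on $x$, and $u$ is bounded. Iterating yields an admissible curve on $[0,\infty)$ with $u(x)\le J(\gamma)$.
\end{proof}

\subsection{Supersolutions lie above the value function}
We first note a form of Gronwall's lemma. Let $v$ be bounded, $\gamma$ admissible and $\eta\ge0$. Suppose that for a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:along}
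v(\gamma_t)\le Y(t):=v(\gamma_0)+\eta+\int_0^t\big(\cL_\gamma+\lambda^{-1}(v-h)(\gamma)\big).
\end{equation}
Then $Y'\le\cL_\gamma+(Y-h(\gamma))/\lambda$ and $Y(T)\ge-\|v\|_\infty$. Consequently
\begin{equation}\label{eq:gronwall}
v(\gamma_0)+\eta\ge\int_0^Te^{-t/\lambda}\big(\lambda^{-1}h(\gamma_t)-\cL_\gamma(t)\big)\dd t-e^{-T/\lambda}\|v\|_\infty .
\end{equation}

\begin{proposition}\label{prop:super}
Every supersolution $v$ satisfies $v\ge V$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:along} with $\eta=0$ for every admissible $\gamma$ and every $T$. Choose $R>1$ with $\gamma([0,T])\subseteq K_{R-1}$, and take $\theta,\Lambda_R,M$ from Section \ref{sec:penal}. Fix $\eps\in(0,1)$ and times $t_0<t_1$ in $[0,T]$ at which $g(\gamma)$ is finite.

\medskip\noindent\emph{Step 1: the test function.}
Put
\[
c(t)=\lambda^{-1}(v-h)(\gamma_t)+\eps,\qquad k=M(\cE\circ\gamma)'+\cL_\gamma+c .
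\]
The function $c$ is bounded and lsc, and $k$ is integrable. For $n\ge\max\{g(\gamma_{t_0}),g(\gamma_{t_1})\}$ let
\[
S_n=\{t\in[t_0,t_1]:g(\gamma_t)\le n\},\qquad\Lambda=\Lambda_R(1+n).
\]
The set $S_n$ is compact and contains $t_0$ and $t_1$. Define
\[
k_n=\begin{cases}k&\text{on }S_n,\\ \max\{k,\,1+ML\Lambda|\dot\gamma|\}&\text{off }S_n,\end{cases}
\qquad\alpha(t)=\int_{t_0}^tk_n .
\]
Off $S_n$ we have $\Lambda\le\Lambda_R(1+g(\gamma))$. So $k_n\to k$ in $L^1(t_0,t_1)$ by dominated convergence. For fixed $n$ let
\[
\phi(y)=\min_{t\in S_n}\big\{M\Lambda\varrho(y,\gamma_t)-\alpha(t)\big\},\qquad f=-M\cE-\phi .
\]
The function $\phi$ is Lipschitz. It is weakly lsc because $\varrho$ is and $S_n$ is compact. So $f$ is a test function for $H_\ddagger$. Call $t\in S_n$ \emph{active} at $y$ if it attains the minimum.

\medskip\noindent\emph{Step 2: a lower bound for $Hf$.}
We claim that if $t$ is active at $y\in K_R$ and $(y,t)\ne(\gamma_{t_1},t_1)$, then
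\begin{equation}\label{eq:strict}
Hf(y)\ge\lambda^{-1}(v-h)(y)+\eps .
\end{equation}
Write $F=\cE-f=(1+M)\cE+\phi$.

Suppose first that $y\ne\gamma_t$. Then $F\le(1+M)\cE+M\Lambda\varrho(\cdot,\gamma_t)-\alpha(t)$, with equality at $y$. By \eqref{eq:star}, $|\partial F|(y)\ge(1+M)\theta(1+g(y))$. Now \eqref{eq:large} gives \eqref{eq:strict}.

Suppose next that $y=\gamma_t$, so that $t<t_1$. Then $t$ is a limit from the right of points of $S_n$. Otherwise $S_n$ would have a next point $t'>t$, and
\[
\alpha(t')-\alpha(t)>ML\Lambda\int_t^{t'}|\dot\gamma|\ge M\Lambda\varrho(\gamma_t,\gamma_{t'}),
\]
so $t$ would not be active at $\gamma_t$. We have $\phi(\gamma_t)=-\alpha(t)$, and $\phi(\gamma_{t'})\le-\alpha(t')$ for every $t'\in S_n$. Since $k_n\ge k$, for $t'\in S_n$ with $t'>t$ we obtain
\[
F(\gamma_t)-F(\gamma_{t'})\ge\int_t^{t'}\big(k-(1+M)(\cE\circ\gamma)'\big)
=\int_t^{t'}\big(\tfrac1p|\dot\gamma|^p+\tfrac1qg^q(\gamma)+c\big).
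\]
Lemma \ref{lem:young} gives \eqref{eq:strict}.

\medskip\noindent\emph{Step 3: locating the minimum.}
Let $\omega(t)=(v+M\cE)(\gamma_t)-\alpha(t)$, and let $t^*$ minimize this lsc function on $S_n$. By Lemma \ref{lem:penal}, $v-f\ge\omega(t^*)$ on $K_R$. At $y^*=\gamma_{t^*}$ we have $(v-f)(y^*)\le\omega(t^*)$. So $y^*\in K_{R-1}$ minimizes $v-f$ on $K_R$, and is a local minimum in $D$.

Suppose $\omega(t^*)<\omega(t_1)$. Then either $y^*\ne\gamma_{t_1}$, or $y^*=\gamma_{t_1}$ and $t_1$ is not active there. In both cases \eqref{eq:strict} holds for all $y$ in a neighbourhood of $y^*$ in $K_R$. Its right-hand side is lsc, so
\[
(Hf)_*(y^*)\ge\lambda^{-1}(v-h)(y^*)+\eps .
\]
This contradicts the supersolution property. Therefore $\omega(t_1)=\omega(t^*)\le\omega(t_0)$. Letting $n\to\infty$ and then $\eps\to0$ gives
\begin{equation}\label{eq:two-times}
v(\gamma_{t_1})-v(\gamma_{t_0})\le\int_{t_0}^{t_1}\big(\cL_\gamma+\lambda^{-1}(v-h)(\gamma)\big).
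\end{equation}

\medskip\noindent\emph{Step 4: the initial time.}
Since $g^q(\gamma)$ is integrable, there are $s_j\downarrow0$ with $s_jg^q(\gamma_{s_j})\to0$. Also $d(\gamma_{s_j},\gamma_0)\le Cs_j^{1/q}$. Apply \eqref{eq:penal} with $x=\gamma_{s_j}$ and $y=\gamma_0$. As $\cE\circ\gamma$ is continuous, we get $\limsup_jv(\gamma_{s_j})\le v(\gamma_0)$. Taking $t_0=s_j$ in \eqref{eq:two-times} proves \eqref{eq:along} with $\eta=0$.
\end{proof}

\subsection{The value function is a solution}

\begin{proposition}\label{prop:Vsub}
Under Assumptions \ref{ass:weak} and \ref{ass:ug}, optimal curves exist and $V$ is a subsolution.
\end{proposition}

\begin{proof}
Let $x_n\to x$ weakly in $K_R$, and let $\gamma^n$ be $1/n$-optimal from $x_n$. Then $\int_0^\infty e^{-t/\lambda}\cL_{\gamma^n}\le\osc h+1$. By Lemma \ref{lem:apriori}, \ref{A:ascoli} and a diagonal argument, every subsequence has a further subsequence that converges weakly at each time. The limit $\gamma$ starts at $x$ and is admissible by lower semicontinuity. Fubini's theorem gives
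\[
\cE(x_n)-J(\gamma^n)=\int_0^\infty\frac{e^{-t/\lambda}}\lambda
\Big[(\cE-h)(\gamma^n_t)+\int_0^t\big(\tfrac1p|\dot\gamma^n|^p+\tfrac1qg^q(\gamma^n)\big)\Big]\dd t .
\]
The bracket is at least $\cE(x_n)-\|h\|_\infty$, and it is lsc under the convergence above. By Fatou's lemma,
\[
\liminf_n(\cE-V)(x_n)\ge\cE(x)-J(\gamma)\ge(\cE-V)(x)
\]
along the subsequence. So $\cE-V$ is weakly lsc. Taking $x_n=x$ produces an optimal curve.

Let $\gamma$ be optimal from $y$. By equality in \eqref{eq:dpp}, $V\circ\gamma$ is locally absolutely continuous with derivative $\cL_\gamma+\lambda^{-1}(V-h)(\gamma)$. Lemma \ref{lem:young} with $F=\cE-V$ gives
\[
\tfrac1q|\partial(\cE-V)|^q(y)\ge\tfrac1qg^q(y)+\lambda^{-1}(V-h)(y).
\]
If $V-\cE-\frac apd^p(\cdot,z)$ has a local maximum at $y$, then $|\partial(\cE-V)|(y)\le a\,d^{p-1}(y,z)$. The subsolution inequality follows.
\end{proof}

\begin{proposition}\label{prop:Vsuper}
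Under all three assumptions, $V$ is continuous and is a supersolution.
\end{proposition}

\begin{proof}
\emph{Step 1: semicontinuity.}
Let $x_n\to x$ in $K_R$. Apply Lemmas \ref{lem:apriori} and \ref{lem:layer} to optimal curves from $x_n$. We get points $z_n\to x$ in the energy topology, reached at times tending to $0$. Equality in \eqref{eq:dpp} and $\cL\ge0$ give $V(x_n)\le V(z_n)+o(1)$. Since $\cE-V$ is lsc, $\limsup_nV(z_n)\le V(x)$. So $V$ is upper semicontinuous.

Apply the same lemmas to gradient flows from $x_n$. Now \eqref{eq:dpp} gives $\liminf_nV(x_n)\ge V_*(x)$. This holds for every $R$. Each $V_*(x_n)$ is approximated by values of $V$ at points of $K_{R+1}$ close to $x_n$. Hence $V_*$ is lsc on every $K_R$.

\medskip\noindent\emph{Step 2: $V_*$ is a supersolution.}
Let $V_*-f$ have a local minimum at $x$, where $f=-M\cE-\phi$ is a test function for $H_\ddagger$. Let $c<(Hf)_*(x)$ be real and let $\eps>0$. On some neighbourhood $U$ of $x$ in the energy topology,
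\[
Hf\ge c,\quad V\ge V_*(x)+f-f(x),\quad|f-f(x)|\le\eps,\quad h\ge h(x)-\eps .
\]
Choose $x_n\to x$ in the energy topology with $V(x_n)\to V_*(x)$, and put $F=\cE-f$.

By \eqref{eq:coercive}, the sets $\cN(x_n,T)$ with $T\le T_0$ lie in a single $K_R$. For $y\in\cN(x_n,T)$ we therefore have $d(y,x_n)\le CT^{1/q}$. Since $F(y)\le F(x_n)$, also $\cE(y)\le\cE(x_n)+CT^{1/q}$. As $\cE$ is lsc, it follows that $\cN(x_n,T)\subseteq U$ for small $T$ and large $n$.

Lemma \ref{lem:descent}, with $\beta=0$ and $\ell=g^q/q+c$, gives an admissible curve $\gamma$ in $U$ from $x_n$. Its cost $Q=\int_0^T\cL_\gamma$ satisfies
\[
Q+cT\le f(\gamma_T)-f(x_n)\le2\eps .
\]
Put $\delta=1-e^{-T/\lambda}$. By \eqref{eq:dpp},
\[
V(x_n)\ge\delta(h(x)-\eps)-Q+(1-\delta)\big(V_*(x)+Q+cT+f(x_n)-f(x)\big).
\]
Use $Q\le2\eps+|c|T$ and let $n\to\infty$ to get
\[
\delta\big(V_*(x)-h(x)+3\eps+|c|T\big)\ge(1-\delta)cT .
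\]
Divide by $\delta$, let $T\to0$, and then let $\eps\to0$. This gives $V_*(x)-h(x)\ge\lambda c$, as required.

\medskip
By Proposition \ref{prop:super}, $V_*\ge V$. Hence $V=V_*$, which proves both claims.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:sub} and \ref{prop:super} and the definition of the value function give
\[
u\le V_{h^\dagger}\le V_{h^\ddagger}+\sup_D(h^\dagger-h^\ddagger)\le v+\sup_D(h^\dagger-h^\ddagger).
\]
This is (a). Together with Propositions \ref{prop:Vsub} and \ref{prop:Vsuper}, it gives (b) and the first two claims of (c). For the estimate, use Lemma \ref{lem:penal} at level $R+1$. Add \eqref{eq:penal} for $b=V/M$ to \eqref{eq:penal} for $b=0$ with $x$ and $y$ exchanged.
\end{proof}

\begin{remark}\label{rem:counter}
Comparison can fail without Assumption \ref{ass:steer}. Let $X=[0,1]$, $p=2$, $\cE(x)=x^{3/4}$ and $g=|\partial\cE|$. Assumptions \ref{ass:weak} and \ref{ass:ug} hold. Let $h(x)=Kx$ with $K>0$, and put $v(0)=0$ and $v=K$ on $(0,1]$.

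For every test function of $H_\ddagger$, the point $0$ is a local minimum of $\cE-f$, so $Hf(0)=0$. At a local minimum $y>0$ of $v-f$ we have $|\partial(\cE-f)|(y)\le g(y)$, so $Hf(y)\le0$. Since $v\ge h$, the function $v$ is a supersolution.

The curve $\gamma_t=\min\{t,1\}$ has finite discounted cost, so $V(0)>0=v(0)$ for large $K$. But $V$ is a subsolution by Proposition \ref{prop:Vsub}.
\end{remark}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

\subsection{Semiconvex energies}
In case (a), Assumption \ref{ass:weak} is immediate and Assumption \ref{ass:ug} follows from \ref{A:convex}. Let $x\ne y$ in $K_R$. Moving from $y$ to $x$ along a geodesic on which the convexity inequality holds gives
\begin{align*}
\big|\partial\big(\cE+\Lambda d(\cdot,x)\big)\big|(y)
&\ge\Lambda-\frac{\cE(x)-\cE(y)}{d(x,y)}-\frac{|\kappa|}2d(x,y)\\
&\ge\Lambda-g(x)-|\kappa|d(x,y).
\end{align*}
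The second line uses \ref{A:convex}. So Assumption \ref{ass:steer} holds with $\varrho=d$.

\subsection{Two criteria for the steering condition}
In this subsection $(X,d)$ is compact and geodesic, the weak topology is that of $d$, and Assumptions \ref{ass:weak} and \ref{ass:ug} hold. The first criterion says that an integrated EVI with arbitrary multiplicative constants is enough. Inequalities of this kind were studied by Stefani \cite{St22}.

\begin{proposition}\label{prop:quasi}
Let $(S_t)_{t\ge0}$ be a semigroup on $X$ with continuous orbits, such that $d(S_ty,S_tz)\le Ld(y,z)$ for all $t,y,z$. Suppose that for every $R$ there is $C\ge1$ such that
\begin{gather}
d(S_ty,y)\le Ct(1+g(y)),\label{eq:speed}\\
\cE(S_tz)+\frac{d^2(S_tz,y)}{Ct}\le\cE(y)+C\Big(\frac{d^2(y,z)}t+t\Big)\label{eq:quasi}
\end{gather}
whenever $y\in K_R$, $z\in X$, $0<t\le1$ and $d^2(y,z)\le t$. Then Assumption \ref{ass:steer} holds.
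\end{proposition}

\begin{proof}
Let $\varrho$ be the length distance induced by $\sup_{t\ge0}d(S_t\cdot,S_t\cdot)$. Then $d\le\varrho\le Ld$, and each $S_t$ is nonexpansive for $\varrho$.

Fix distinct $x,y\in K_R$ with $g(x)<\infty$, and put $\Phi=\cE+\Lambda\varrho(\cdot,x)$. For small $t$ let $r=\Lambda t/(4C)$. Since $\varrho$ is a length distance, there is $z$ with $\varrho(y,z)\le r$ and $\varrho(z,x)\le\varrho(y,x)-r/2$. Put $y_t=S_tz$. Then $y_t\to y$ as $t\to0$. By \eqref{eq:speed},
\[
\varrho(y_t,x)\le\varrho(z,x)+\varrho(S_tx,x)\le\varrho(y,x)-r/2+LCt(1+g(x)).
\]
Together with \eqref{eq:quasi}, this gives
\[
\Phi(y)-\Phi(y_t)\ge\frac{d^2(y,y_t)}{Ct}+t\Big(\frac{\Lambda^2}{16C}-C-\Lambda LC(1+g(x))\Big).
\]
There is $C'=C'(C,L)$ such that the bracket is at least $\Lambda^2/(36C)$ when $\Lambda\ge C'(1+g(x))$. In that case the right-hand side is positive and at least $\Lambda d(y,y_t)/(3C)$. So $y_t\ne y$ and $|\partial\Phi|(y)\ge\Lambda/(3C)$. Thus we may take $C_R=\max\{C',3C\}$.
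\end{proof}

The second criterion uses an auxiliary EVI flow that dissipates $\cE$, as in the flow interchange method of Matthes, McCann and Savar\'e \cite{MMS09}.

\begin{proposition}\label{prop:interchange}
Let $\cH$ be an lsc functional with an $\mathrm{EVI}_0$ flow $(S_t)$ on $X$, and put $I=|\partial\cH|^2$. Suppose that each sublevel of $\cE$ lies in a sublevel of $\cH$, and conversely. Suppose also that for each sublevel of $\cH$ there is $C$ such that, for $y$ in that sublevel and $t>0$,
\begin{gather}
C^{-1}(1+\sqrt{I(y)})\le1+g(y)\le C(1+\sqrt{I(y)}),\label{eq:comparable}\\
\cE(S_ty)+C^{-1}\int_0^tI(S_ry)\dd r\le\cE(y)+Ct.\label{eq:dissip}
\end{gather}
Then Assumption \ref{ass:steer} holds.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:quasi} using \ref{A:evi}. The flow is nonexpansive, and \eqref{eq:speed} follows from \eqref{eq:comparable}.

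Put $\delta=d(y,z)$ and $b^2=t^{-1}\int_0^tI(S_ry)\dd r$. Then $\sqrt{I(S_ty)}\le b$ and $d(y,S_ty)\le tb$. For every point $\zeta$ of a geodesic from $y$ to $z$,
\[
\cH(S_t\zeta)\le\cH(y)+1,\qquad
\sqrt{I(S_t\zeta)}\le\sqrt{I(S_ty)}+\frac{d(\zeta,S_ty)}t\le2b+\frac\delta t .
\]
The image of this geodesic under $S_t$ has length at most $\delta$. By Assumption \ref{ass:ug}, \eqref{eq:dissip} and Young's inequality,
\begin{align*}
\cE(S_tz)&\le\cE(y)-\frac{tb^2}C+Ct+C\delta\Big(1+2b+\frac\delta t\Big)\\
&\le\cE(y)-\frac{tb^2}{2C}+C'\Big(t+\frac{\delta^2}t\Big).
\end{align*}
Since $d^2(S_tz,y)\le2\delta^2+2t^2b^2$, this proves \eqref{eq:quasi}.
\end{proof}

\subsection{Cross-diffusion and Keller--Segel}
We treat (b) and (c) together. The space $X$ is compact and geodesic. The componentwise heat flow $S_t$ is the $\mathrm{EVI}_0$ flow of $\cH(\rho)=\sum_i\int\rho_i\log\rho_i$, and $I(\rho)=4\sum_i\|\nabla\sqrt{\rho_i}\|_2^2$. When $I(\rho)<\infty$, define
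\[
\Xi_i(\rho)=2\sum_jA_{ij}(\rho)\nabla\sqrt{\rho_j}\ \text{ in (b)},\qquad
\Xi(\rho)=2\nabla\sqrt\rho-\chi\sqrt\rho\,\nabla\cG*\rho\ \text{ in (c)},
\]
and put $g=\|\Xi\|_2$. Otherwise put $g=\infty$. For smooth positive densities, $\Xi_i=\sqrt{\rho_i}\,\nabla\frac{\delta\cE}{\delta\rho_i}$. In general $\Xi_i$ vanishes a.e.\ on $\{\rho_i=0\}$.

\medskip\noindent\emph{Step 1: the energy.}
We claim that $C^{-1}\cH-C\le\cE\le C\cH+C$, that $\cE$ is lsc, and that $\cE(S_t\rho)\to\cE(\rho)$ as $t\to0$.

In (b), let $U$ be the integrand of $\cE$. For large $C$, both $U-C^{-1}\sum_ir_i\log r_i$ and $C\sum_ir_i\log r_i-U$ are convex, so they have affine minorants. This gives the two bounds. It also shows that $U$ is convex and superlinear, so $\cE$ is lsc. Jensen's inequality then gives the last claim.

In (c), the bounds follow from \ref{A:hls} and $\chi<8\pi$. The other claims follow once the interaction term is continuous on sublevels of $\cH$. For this, the inequality $ab\le a\log^+a+e^b$ for $a,b\ge0$ gives, for small $\eps$,
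\[
\iint_{|x-y|<\eps}|\cG(x-y)|\rho(x)\rho(y)\le C\Big(\eps+\sup_x\rho(B_\eps(x))\int\rho\log^+\rho\Big).
\]
The right-hand side tends to $0$ uniformly on sublevels of $\cH$, and $\cG$ is continuous away from $0$.

\medskip\noindent\emph{Step 2: the dissipation.}
On each sublevel of $\cH$, wherever $I<\infty$,
\begin{equation}\label{eq:angle}
\|\Xi\|_2^2\le C(1+I),\qquad\sum_i\ip{\Xi_i}{2\nabla\sqrt{\rho_i}}\ge C^{-1}I-C .
\end{equation}
In (b) this is the ellipticity of $A$. In (c), the H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\|\sqrt\rho\,\nabla\cG*\rho\|_2^2\le C\|\rho\|_2\|\rho\|_{4/3}^2\le C\|\rho\|_2^2 .
\]
The embedding $W^{1,1}(\T^2)\subset L^2(\T^2)$ gives $\|(\rho-K)^+\|_2^2\le C\big(1+I\int_{\{\rho>K\}}\rho\big)$. Taking $K$ large, we obtain $\|\rho\|_2^2\le\eps I+C_\eps$ on the sublevel, for any $\eps>0$. So \eqref{eq:angle} holds in (c) too.

Now \eqref{eq:angle} implies \eqref{eq:comparable}. It also implies \eqref{eq:dissip}: differentiate $\cE(S_t\rho)$ for $t>0$, and use Step 1 at $t=0$.

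\medskip\noindent\emph{Step 3: Assumption \ref{ass:ug}.}
Suppose $\sqrt{\rho^k}\to\sqrt\rho$ weakly in $H^1$. By Rellich's theorem, $\cE(\rho^k)\to\cE(\rho)$ and $\Xi(\rho^k)\to\Xi(\rho)$ weakly in $L^2$. In (b) this uses that $A$ is bounded and continuous. If the $H^1$ convergence is strong, so is that of $\Xi$. Together with \eqref{eq:comparable}, the weak statement shows that $g$ is lsc.

Next we show $g\le|\partial\cE|$. Suppose $I(\rho)=\infty$, and put $b_t^2=t^{-1}\int_0^tI(S_r\rho)\dd r$. Then $b_t\to\infty$ as $t\to0$, and $d(\rho,S_t\rho)\le tb_t$. So \eqref{eq:dissip} gives $|\partial\cE|(\rho)=\infty$.

Suppose $I(\rho)<\infty$. Let $\rho_i^t$ be the image of $\rho_i$ under the flow of a smooth vector field $\zeta_i$. Then
\[
\cE(\rho^t)-\cE(\rho)=\int_0^t\sum_i\ip{\Xi_i(\rho^r)}{\zeta_i\sqrt{\rho_i^r}}\dd r .
\]
For smooth positive densities this is an integration by parts. It extends by density, because $(r,\sqrt\rho)\mapsto\sqrt{\rho^r}$ is continuous with values in $H^1$. Moreover $d(\rho^t,\rho)\le|t|(\|\zeta\sqrt\rho\|_2+o(1))$. The fields $\zeta_i\sqrt{\rho_i}$ are dense among $L^2$ fields vanishing on $\{\rho_i=0\}$. Optimizing over $\zeta$ gives $|\partial\cE|(\rho)\ge\|\Xi(\rho)\|_2$.

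Finally, let $\gamma$ be absolutely continuous in $K_R$, with $\int g(\gamma)|\dot\gamma|<\infty$. The densities $S_\eps\gamma_t$ are bounded below and absolutely continuous in $t$ with values in $C^2$. They solve the continuity equation with velocity of norm at most $|\dot\gamma_t|$. The classical chain rule gives
\[
|\cE(S_\eps\gamma_t)-\cE(S_\eps\gamma_s)|\le\int_s^tg(S_\eps\gamma_r)|\dot\gamma_r|\dd r .
\]
We have $I(S_\eps\rho)\le I(\rho)$. Hence $g(S_\eps\rho)\le C(1+g(\rho))$, and $\sqrt{S_\eps\rho}\to\sqrt\rho$ strongly in $H^1$ when $I(\rho)<\infty$. Step 1 and dominated convergence allow us to let $\eps\to0$.

Proposition \ref{prop:interchange} now completes the proof of (b) and (c).

\subsection{The sub-Riemannian heat flow}
In (d), let $g^2(\rho)=4\int|\nabla_H\sqrt\rho|^2$, where $\nabla_H$ is the left-invariant horizontal gradient. This functional is convex and lsc. The space $X$ is compact and geodesic.

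Along the heat flow $S_t$, the speed is at most $g$ and the entropy decreases at rate $g^2$. Hence
\[
|\partial\cE|(\rho)\ge\liminf_{t\to0}\Big(\frac1t\int_0^tg^2(S_r\rho)\dd r\Big)^{1/2}\ge g(\rho).
\]

Let $\rho^\eps$ be the average of the left translates of $\rho$ against a smooth positive approximate identity. Left translations are measure-preserving isometries. By convexity, averaging does not increase $d$, $\cE$ or $g$. In particular $\cE(\rho^\eps)\to\cE(\rho)$. For fixed $\eps$ the functions $\log\rho^\eps$ are uniformly smooth, so
\[
\cE(\rho^\eps)-\cE(\nu^\eps)\le\int\log\rho^\eps\dd(\rho^\eps-\nu^\eps)
\le g(\rho^\eps)d(\rho,\nu)+C_\eps d^2(\rho,\nu).
\]
The map $\rho\mapsto g(\rho^\eps)$ is continuous. Summing over fine partitions of a curve, and then letting $\eps\to0$, proves Assumption \ref{ass:ug}.

By \ref{A:stefani}, $S_t$ is uniformly Lipschitz and \eqref{eq:quasi} holds. The orbit of $\rho^\eps$ has initial speed at most $g(\rho^\eps)$. The Lipschitz bound therefore gives $d(S_t\rho^\eps,\rho^\eps)\le Ltg(\rho)$, and \eqref{eq:speed} follows as $\eps\to0$. Proposition \ref{prop:quasi} proves (d). \qed

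\section{Proof of Theorem \ref{thm:banach}}\label{sec:banach}

A proper convex lsc functional has an affine minorant, so Theorem \ref{thm:examples}(a) applies. We first check that $V$ is a supersolution for $H_{0,\ddagger}$.

Let $(f,G)$ be as in \eqref{eq:H0}, and put $\sigma=|\partial(\cE-f)|$ and $s=a\|\cdot-z\|^{p-1}$. Then $(1+M)g\le\sigma+Ms$. By convexity, $(1+M)g^q\le\sigma^q+Ms^q$, which means that $G\le Hf$. Since $\cE-f$ is convex, $G$ is lsc, so $G\le(Hf)_*$. Truncating $\|\cdot-z\|^p$ at a large value turns $f$ into a test function for $H_\ddagger$ without changing it near a given point. So every supersolution for $H_\ddagger$ is one for $H_{0,\ddagger}$.

The next lemma replaces Proposition \ref{prop:super}.

\begin{lemma}\label{lem:banach}
Fix $M\ge2$. Let $v:D\to\R$ be bounded, with $v+M\cE$ lsc. Suppose that for each pair in \eqref{eq:H0} with this $M$, the inequality $v-\lambda G\ge h$ holds at some global minimizer of $v-f$. Then every admissible $\gamma$ satisfies \eqref{eq:along} on $[0,T]$ with
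\[
\eta=\frac CM\int_0^T(1+g^q(\gamma)),
\]
where $C$ depends only on $p$ and on a bound for $\|v-h\|_\infty/\lambda$.
\end{lemma}

\begin{proof}
For integers $a\ge1$ put
\[
m_a(t)=\min_{y\in D}\Big\{v(y)+M\cE(y)+\frac{Ma}p\|y-\gamma_t\|^p\Big\}.
\]
For $t\le T$ the minimizers stay in a single $K_R$, so $m_a$ is absolutely continuous. Since $X$ is reflexive, $\gamma$ is differentiable a.e. Fix a time $t$ at which $\gamma$, $\cE\circ\gamma$ and all $m_a$ are differentiable and $g(\gamma_t)<\infty$.

Write $x=\gamma_t$, and let $y=y_a$ be the minimizer provided by the hypothesis for $z=x$. As $a\to\infty$ we have $y\to x$ and $m_a(t)\to(v+M\cE)(x)$. The latter limit holds at every time. Since $\cE$ is lsc and $(v+M\cE)(y)\le(v+M\cE)(x)$,
\begin{equation}\label{eq:limits}
\liminf_a\cE(y)\ge\cE(x),\qquad\limsup_av(y)\le v(x).
\end{equation}

Let $j$ be the derivative of $\frac ap\|\cdot\|^p$ at $y-x$. Put $s=\|j\|=a\|y-x\|^{p-1}$ and $\sigma=|\partial(\cE-f)|(y)$. The hypothesis reads
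\begin{equation}\label{eq:sigma}
\tfrac1q\sigma^q\le\tfrac1qs^q+\tfrac{M+1}{M\lambda}(v-h)(y).
\end{equation}
In particular $\sigma\le s+B$, where $B^q=2q\|v-h\|_\infty/\lambda$. Moving from $y$ along the segment to any $y'\in D$ gives
\begin{equation}\label{eq:segment}
-M\ip j{y'-y}\le(1+M)(\cE(y')-\cE(y))+\sigma\|y'-y\| .
\end{equation}
Take $y'=x$ and use $\cE(x)-\cE(y)\le g(x)\|x-y\|$. We get $Ms\le(1+M)g(x)+s+B$, that is,
\[
s\le s_M:=g(x)+\frac{2g(x)+B}{M-1}.
\]

Keeping $y$ fixed in the definition of $m_a$ gives
\begin{equation}\label{eq:dominate}
m_a'(t)\le-M\ip j{\dot\gamma_t}\le Ms_M\|\dot\gamma_t\| .
\end{equation}
For $\delta>0$ take $y'=\gamma_{t+\delta}$ in \eqref{eq:segment}, and put $e=(\gamma_{t+\delta}-y)/\delta$. By Young's inequality,
\[
m_a'(t)\le(1+M)\frac{\cE(\gamma_{t+\delta})-\cE(y)}\delta+\tfrac1p\|e\|^p+\tfrac1q\sigma^q+Ms_M\|e-\dot\gamma_t\| .
\]
Let $a\to\infty$, using \eqref{eq:limits} and \eqref{eq:sigma}, and then let $\delta\to0$. Since $s_M^q\le g^q(x)+C(1+g^q(x))/M$, we obtain
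\[
\limsup_am_a'(t)\le M(\cE\circ\gamma)'(t)+\cL_\gamma(t)+\lambda^{-1}(v-h)(x)+\frac CM(1+g^q(x)).
\]
The bound in \eqref{eq:dominate} is integrable and independent of $a$. Integrating with Fatou's lemma proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
(a) A supersolution $v$ for $H_{0,\ddagger}$ satisfies the hypothesis of Lemma \ref{lem:banach} for every $M\ge2$, because global minimizers exist by compactness. Let $M\to\infty$ and then $T\to\infty$ in \eqref{eq:gronwall}. This gives $v\ge V$. The proof now ends as for Theorem \ref{thm:main}.

(b) We use one fact about slopes. Suppose convex functionals $F_n$ $\Gamma$-converge to $F$, and $y_n\to y$ with $F_n(y_n)$ and $F(y)$ finite. Then
\begin{equation}\label{eq:gamma-slope}
\liminf_n|\partial F_n|(y_n)\ge|\partial F|(y).
\end{equation}
To see this, insert recovery sequences $z_n$ in $F_n(y_n)-F_n(z_n)\le|\partial F_n|(y_n)\|y_n-z_n\|$.

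On bounded time intervals, optimal curves for $V_n$ from $x_n$ have bounded energy and bounded $\int|\dot\gamma|^p$, because $\cE_n\ge0$. So they stay in a compact set. With \eqref{eq:gamma-slope}, the first paragraph of the proof of Proposition \ref{prop:Vsub} applies to them. It gives $\limsup_nV_n(x_n)\le V(x)$.

For the reverse inequality, pass to a subsequence along which $V_n(x_n)$ tends to its lower limit, and fix $M\ge2$. All the domains lie in a closed separable set. So along a further subsequence $V_n+M\cE_n$, extended by $\infty$, $\Gamma$-converges. Since $|V_n|\le\|h\|_\infty$, the limit has the form $v+M\cE$ with $|v|\le\|h\|_\infty$ on $D$. Also $v(x)\le\lim_nV_n(x_n)$.

Fix $a$ and $z$, and let $(f_n,G_n)$ be the pair \eqref{eq:H0} for $\cE_n$. Along a subsequence, minimizers $y_n$ of $V_n-f_n$ converge to a minimizer $y$ of $v-f$, and the minimum values converge. Since $\liminf_n\cE_n(y_n)\ge\cE(y)$, we have $\limsup_nV_n(y_n)\le v(y)$. By \eqref{eq:gamma-slope}, $\liminf_nG_n(y_n)\ge G(y)$. Hence $v(y)-\lambda G(y)\ge h(y)$.

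Thus Lemma \ref{lem:banach} applies to $v$. For every admissible curve from $x$, \eqref{eq:gronwall} holds with $\lim_nV_n(x_n)$ in place of $v(\gamma_0)$ and $\|h\|_\infty$ in place of $\|v\|_\infty$. Letting $M\to\infty$ and then $T\to\infty$ gives $\lim_nV_n(x_n)\ge V(x)$.
\end{proof}

\appendix
\section{Results used from the literature}

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:ekeland} \emph{Ekeland's principle} \cite{Ek74}. Let $\Phi$ be real-valued, lsc and bounded below on a complete metric space. For every $y_0$ and $\eta>0$ there is $y$ with $\Phi(y)\le\Phi(y_0)$ that minimizes $\Phi+\eta d(\cdot,y)$.

\item\label{A:ascoli} \emph{Refined Ascoli theorem} \cite[Proposition 3.3.1]{AGS08}. Under Assumption \ref{ass:weak}, let $\gamma^n:[0,T]\to K_R$ satisfy $\limsup_nd(\gamma_s^n,\gamma^n_t)\le\int_s^tw$ for all $s\le t$, where $w\in L^1$. Then a subsequence converges weakly at every time. The limit is absolutely continuous, with speed at most $w$.

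\item\label{A:convex} \emph{Semiconvex functionals} \cite[Theorem 2.4.9, Corollary 2.4.10]{AGS08}. Call $\cE$ geodesically $\kappa$-convex if any $y,x\in D$ are joined by a constant speed geodesic $\zeta$ with
\[
\cE(\zeta_r)\le(1-r)\cE(y)+r\cE(x)-\tfrac\kappa2r(1-r)d^2(x,y).
\]
If $\cE$ is also lsc, then $|\partial\cE|$ is lsc, satisfies the inequality in Assumption \ref{ass:ug}, and
\[
\cE(x)-\cE(y)\le|\partial\cE|(x)\,d(x,y)-\tfrac\kappa2d^2(x,y).
\]

\item\label{A:evi} \emph{$\mathrm{EVI}_0$ flows} \cite[Theorem 3.5]{MS20}. Such a flow is a continuous semigroup with $\frac12\frac{\mathrm d^+}{\mathrm dt}d^2(S_tz,y)\le\cH(y)-\cH(S_tz)$ for $t>0$ and $\cH(y)<\infty$. It is nonexpansive. With $I=|\partial\cH|^2$, the speed of an orbit is $\sqrt I$, which is nonincreasing in time. Moreover
\[
\cH(S_tz)\le\cH(y)+\frac{d^2(y,z)}{2t},\qquad I(S_tz)\le I(y)+\frac{d^2(y,z)}{t^2}.
\]

\item\label{A:hls} \emph{Logarithmic Hardy--Littlewood--Sobolev inequality} \cite{SW05}. For probability densities on $\T^2$,
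\[
0\le4\pi\int\rho\,(\cG*\rho)\le\int\rho\log\rho+C .
\]

\item\label{A:stefani} \emph{The heat flow on $SU(2)$} \cite{BB09,St22}. There is $L\ge1$ such that, for all $t>0$ and all $y,z$ of finite entropy, $d(S_ty,S_tz)\le Ld(y,z)$ and
\[
\tfrac12d^2(S_tz,y)+t\big(\cE(S_tz)-\cE(y)\big)\le\tfrac{L^2}2d^2(y,z).
\]
By density and lower semicontinuity, the first inequality extends to all $y,z$ and the second to all $z$.
\end{enumerate}

\end{document}
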